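# Exact bounds for the crust of BPS Skyrme neutron stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bogomol'nyi-Prasad-Sommerfield (BPS) Skyrme model describes neutron star cores, either in full field theory or in a mean-field limit. So far, crusts have been added by choosing a particular low-density equation of state, or by a light-crust approximation which fails in the mean-field case. Here we find the exact range of masses and radii which a given core can acquire from all crusts with given interface data and outward non-increasing density. Under explicit conditions, which allow for massive layers, the end points are given by two uniform shells, so the bounds are optimal. They apply to both treatments of the model and to any potential. We also derive the baryon chemical potential of the full field theory star, whose normalisation previously had to be postulated. For a typical compactness, the postulated surface value is too large by at least 9 to 23 MeV, depending on the potential.

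## I. Introduction

In the Skyrme model [1], baryons arise as topological solitons of a pion field. Its BPS submodel [2] contains only the square of the baryon current and a potential. This submodel is a perfect fluid, so neutron stars (NS) can be calculated from it both in full field theory and in mean-field theory (MFT) [3]. In neither case does it give a realistic account of the low-density layers.

Adam, Sanchez-Guillen, Vazquez and Wereszczynski added these layers for three potentials [4]. In full field theory they used the effective crust of Zdunik, Fortin and Haensel (ZFH) [5], which needs no crust equation of state (EoS). In MFT they found that the required layer is too heavy for this method, and joined the core to one particular nuclear EoS instead. Later work on generalized Skyrme models has used hybrid EoS [6], or a crust obtained numerically from a skyrmion crystal [7]. Approximations of the ZFH type have been extended to tidal deformations [8] and tested further [9]. To our knowledge, their errors are known only from comparisons with individual EoS.

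In this paper we obtain the following results.

*i)* We replace the ZFH formulae by two-sided bounds in closed form, derived from the untruncated Einstein equations. The outer layer need not be light, so the MFT case is included.

*ii)* Under condition (3.15) below, we find the optimal bounds on mass, radius and compactness. No method using the same input can narrow them.

*iii)* We calculate the chemical potential of a full field theory BPS star. We prove that it violates the normalisation used in [4] to locate the crust, and that it cannot be matched to subsaturation matter for any monotonic potential calibrated to infinite nuclear matter.

Several of our tools are known. The logarithmic enthalpy was used as a radial variable by Lindblom [10]. The convexity of the pressure in the chemical potential was used to constrain an EoS in [11]. Variational bounds on NS go back to [12], and combinations similar to our $\cosh\theta$ occur in proofs of compactness bounds [13]. The first law in section IV is a special case of the one for fluid stars [14]. The main new step is the comparison argument of section III.C.

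Section II collects the stellar structure equations, and section III derives the crust bounds for an arbitrary core. Section IV treats the chemical potential of the BPS model. We apply the results in section V and conclude in section VI. We set $G_{\rm N}=c=1$.

## II. Neutron Stars

We consider a static perfect fluid with energy density $\rho$, pressure $p$ and metric

$$ds^2=\zeta^2dt^2-\frac{dr^2}{y^2}-r^2d\Omega^2,\qquad y^2=1-\frac{2m}{r}. \tag{2.1}$$

The Tolman-Oppenheimer-Volkoff (TOV) equations are

$$m'=4\pi r^2\rho,\qquad \frac{\zeta'}{\zeta}=\frac{m+4\pi r^3p}{r^2y^2},\qquad p'=-(\rho+p)\frac{\zeta'}{\zeta}. \tag{2.2}$$

At the surface $r=R$ we have $p=0$, $m=M$ and $\zeta=y$. At an interface, $m$, $\zeta$ and $p$ are continuous, whereas $\rho$ may jump. Differentiation gives two identities,

$$\left(\frac{\zeta}{y}\right)'=\frac{4\pi r(\rho+p)\zeta}{y^3},\qquad \left(\frac{y\zeta'}{r}\right)'=\frac{\zeta}{y}\left(\frac{m}{r^3}\right)', \tag{2.3}$$

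the second of which is due to Buchdahl [15]. None of these equations requires the fluid to be barotropic.

## III. Effective Crust Description

### A. Admissible crusts

Let the core end at the radius $r_c$, with mass $m_c>0$ and pressure $p_c>0$. We call everything outside $r_c$ the crust, even if it includes part of the liquid outer core. We define

$$\nu=\ln\frac{\zeta(r)}{\zeta(r_c)}\in[0,\chi],\qquad \chi=\int_0^{p_c}\frac{dp}{\rho+p}, \tag{3.1}$$

and denote $d/d\nu$ by a dot, so that $\dot p=-(\rho+p)$. For catalysed matter $e^\chi=\mu_c/\mu_0$, where $\mu_c$ and $\mu_0=930.4$ MeV are the chemical potentials of the crust at its base and its surface. In this notation, the ZFH approximation reads

$$M\simeq m_c+\frac{4\pi r_c^4p_cy_c^2}{m_c},\qquad 1-\frac{2M}{R}\simeq e^{2\chi}\left(1-\frac{2M}{r_c}\right). \tag{3.2}$$

We fix $r_c,m_c,p_c,\chi$ and an upper limit $\rho_c$ for the crust density. A profile $p(\nu)$ with $p(0)=p_c$ and $p(\chi)=0$ is called *admissible* if $\rho$ is non-increasing and $0\le\rho\le\rho_c$. Density jumps are allowed. The radius is always $R=r(\chi)$, and a region with $\rho=0$ is understood as the limit of a tenuous envelope.

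The slope of $p$ with respect to $x=e^{-\nu}$ is $(\rho+p)e^\nu$, and $d[(\rho+p)e^\nu]=e^\nu d\rho$. Therefore $p$ is a convex function of $x$, with slope at most $\rho_c+p_c$. It follows that $p_-\le p\le p_+$, where

$$p_-=\max\{0,\ (\rho_c+p_c)e^{-\nu}-\rho_c\},\qquad p_+=p_c\,\frac{e^{\chi-\nu}-1}{e^\chi-1}. \tag{3.3}$$

Admissible crusts exist precisely if $p_c\le\rho_c(e^\chi-1)$, and then both $p_\pm$ are admissible. Convexity also gives $p\le(x-e^{-\chi})\,dp/dx$, and hence

$$-\dot p\ge\frac{p}{\chi-\nu},\qquad p\le p_c\left(1-\frac{\nu}{\chi}\right). \tag{3.4}$$

### B. Bounds in closed form

We first eliminate $\rho$ from the TOV equations. The function $g=(m+4\pi r^3p)/(ry)$ obeys

$$y^2+2yg=1+8\pi r^2p. \tag{3.5}$$

We may therefore define $\theta>0$ and $\tau\in[0,1)$ by

$$\cosh\theta=y+g,\qquad \tau=\frac{8\pi r^2p}{\sinh^2\theta},\qquad w=\sqrt{1-\tau}, \tag{3.6}$$

so that $g=w\sinh\theta$. The interface values $\theta_c$ and $\tau_c$ are fixed by $r_c,m_c,p_c$. At the surface, $\tau=0$ and $e^{-2\theta}=1-2M/R$.

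Eq. (2.2) gives $\dot r=ry/g$ and $\dot y=y-4\pi r^2(\rho+p)/g$. When we differentiate (3.5), the terms with $\rho+p$ cancel, and $\dot y+\dot g=8\pi r^2p/g-g$. With $a=\ln(r/\sinh\theta)$, we arrive at the exact system

$$\dot\theta=\frac{2\tau-1}{w},\qquad \dot a=2w\coth\theta-1,\qquad \tau=8\pi p\,e^{2a}. \tag{3.7}$$

Next we introduce $\mathcal M=r(1-e^{-2\theta})/2$, which equals $M$ at the surface, and $F=1+(2\tau-1)/w$. Then

$$\dot\theta=F-1,\qquad \frac{\dot{\mathcal M}}{\mathcal M}=\frac{2\tau}{w}\coth\theta-F,\qquad \frac{\dot r}{r}=\frac{\coth\theta}{w}-1. \tag{3.8}$$

From $1-\tau\le w\le1-\tau/2$ we get

$$\frac{\tau}{w}\le F\le\frac{3\tau}{2w}. \tag{3.9}$$

In particular, $\theta+\nu$ and $\mathcal M$ are non-decreasing. If they were constant, the mass and radius would be

$$\hat M=\frac{r_c}{2}\left(1-e^{-2\theta_c}\right),\qquad \hat R=\frac{2\hat M}{1-e^{-2(\theta_c-\chi)}}. \tag{3.10}$$

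To first order in $p_c$, these expressions reduce to (3.2).

To bound the remainder, we assume $\theta_c\le1$ and $\epsilon\equiv\chi/\theta_c<1$, and write $b=1-\epsilon$ and $s=\nu/\chi$. As $\theta\ge\theta_c-\nu$ and $\coth x\le1/x+x/3$, we have

$$\dot a\le2\coth\theta-1\le\frac{2}{\theta_c-\nu}.$$

Together with (3.4), this implies

$$\tau\le\tau_c\frac{1-s}{(1-\epsilon s)^4}\le\tau_m\equiv\begin{cases}\tau_c, & \epsilon\le1/4,\\[2pt] 27\tau_c/(256\,\epsilon b^3), & \epsilon>1/4.\end{cases} \tag{3.11}$$

We further assume $\tau_m\le1/2$, and set $w_m=\sqrt{1-\tau_m}$. Then $\theta_c-\nu\le\theta\le\theta_c$, and $a$ is bounded. The solution thus remains regular up to $\nu=\chi$ for every admissible crust.

By (3.9), the logarithmic derivative of $\mathcal M$ is at most $2\tau/[w(\theta_c-\nu)]$. For the radius, (3.8) gives

$$\ln\frac{R}{\hat R}\le\int_0^\chi\coth(\theta_c-\nu)\,\frac{\tau\,d\nu}{w(1+w)},$$

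where $\coth(\theta_c-\nu)\le\coth\theta_c/(1-\epsilon s)$ because $\tanh$ is concave. We insert (3.11) and use

$$\int_0^1\frac{(1-s)\,ds}{(1-\epsilon s)^4}=\frac{1+2b}{6b^2},\qquad \int_0^1\frac{(1-s)\,ds}{(1-\epsilon s)^5}=\frac{1+2b+3b^2}{12b^3}\equiv K.$$

This leads to our first result. *If $\chi<\theta_c\le1$ and $\tau_m\le1/2$, every admissible crust satisfies*

$$0\le\ln\frac{M}{\hat M}\le\Delta_M\equiv\frac{2\tau_c\epsilon K}{w_m}, \tag{3.12}$$

$$0\le-\frac12\ln\left(1-\frac{2M}{R}\right)-(\theta_c-\chi)\le\Delta_\theta\equiv\frac{\tau_c\chi(1+2b)}{4b^2w_m}, \tag{3.13}$$

$$\frac{2\hat M}{1-e^{-2(\theta_c-\chi+\Delta_\theta)}}\le R\le\hat R\,\exp\frac{\tau_c\chi K\coth\theta_c}{w_m(1+w_m)}. \tag{3.14}$$

### C. Comparison of two crusts

We now show that the profiles $p_\pm$ are the extremal ones. This is not a comparison of a stiffer with a softer EoS, because two different EoS with the same $p_c$ and $\chi$ must cross, by (3.1). We assume

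$$\theta_c\le1,\qquad \tau_c\le\frac12,\qquad \chi\le\frac{\theta_c}{4}. \tag{3.15}$$

Let $p_1\le p_2$ be admissible. The profiles $p_1+k(p_2-p_1)$ with $0\le k\le1$ are admissible too, so section III.B applies to all of them. We write $\delta=\partial/\partial k$ and

$$T=\frac{\tau}{w^2},\qquad V_*=\frac{3+T}{2}.$$

The linearisation of (3.7) is

$$\delta\dot\theta=\frac{V_*}{w}\delta\tau,\qquad \delta\dot a=-\frac{2w}{\sinh^2\theta}\delta\theta-\frac{\coth\theta}{w}\delta\tau,\qquad \delta\tau=2\tau\,\delta a+8\pi e^{2a}(p_2-p_1),$$

with $\delta\theta=\delta a=0$ at $\nu=0$. For any solution $(\alpha,\beta)$ of the adjoint system

$$\dot\alpha=\frac{2w\beta}{\sinh^2\theta},\qquad \dot\beta=-2\tau\sigma,\qquad \sigma\equiv\frac{\alpha V_*-\beta\coth\theta}{w}, \tag{3.16}$$

we therefore have

$$(\alpha\,\delta\theta+\beta\,\delta a)\big|_{\nu=\chi}=8\pi\int_0^\chi\sigma\,e^{2a}(p_2-p_1)\,d\nu. \tag{3.17}$$

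At the surface, $\ln M=a+2\ln\sinh\theta-\theta$ and $\ln R=a+\ln\sinh\theta$. The left-hand side of (3.17) thus equals $\delta\theta$, $\delta\ln M$ or $\delta\ln R$ for the respective final values

$$(\alpha,\beta)=(1,0),\qquad(2\coth\theta-1,\,1),\qquad(\coth\theta,\,1).$$

It remains to prove that $\sigma>0$ in these three cases.

Let $V=\beta\coth\theta/\alpha$, so that $\sigma=\alpha(V_*-V)/w$. In each case $\alpha(\chi)>0$ and $0\le V(\chi)\le1$. By (3.7) and (3.16), $V$ obeys the Riccati equation

$$-\theta w\dot V=\Phi(V)\equiv2\tau(V_*-V)\,\theta\coth\theta+V(2w^2V-1+2\tau)\,\frac{\theta}{\sinh\theta\cosh\theta}. \tag{3.18}$$

We shall bound $V$ by the function

$$\bar V=V_0+2zT,\qquad V_0=\frac{1-z}{1-2z},\qquad z=\frac{\chi-\nu}{\theta}. \tag{3.19}$$

Here $z\le(\chi-\nu)/(\theta_c-\nu)\le1/4$, and $z<1/4$ for $\nu>0$. Hence $1\le\bar V\le V_*$, with $\bar V<V_*$ for $\nu>0$.

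In a first step, we remove $\theta$ from $\Phi(\bar V)$. The two coefficients in (3.18) satisfy

$$0\le2\tau(V_*-\bar V)\le T\le1,\qquad \bar V(2w^2\bar V-1+2\tau)\ge1.$$

For $\theta\le1$, the inequality $\sinh\theta\cosh\theta\ge\theta(1+2\theta^2/3)$ gives

$$\theta\coth\theta-1\le\frac{\theta^2}{3}\le1-\frac{\theta}{\sinh\theta\cosh\theta}.$$

Replacing both $\theta$-dependent factors in (3.18) by one can therefore only increase $\Phi(\bar V)$:

$$\Phi(\bar V)\le2w^2\bar V^2-\bar V+T(3-2\tau). \tag{3.20}$$

In a second step, we differentiate $\bar V$. From (3.7), $-\theta w\dot z=w-z+2z\tau$. Further, $\dot a\le2w/\theta$, so (3.4) implies $-\theta\dot\tau\ge\tau(1/z-4w)$ almost everywhere. Using $\dot T=\dot\tau/w^4$ and $V_0'\equiv dV_0/dz=(1-2z)^{-2}$, we find

$$-\theta w\dot{\bar V}\ge(V_0'+2T)(w-z+2z\tau)+2T\left(\frac1w-4z\right). \tag{3.21}$$

Let $D$ be the right-hand side of (3.21) minus that of (3.20). With $2V_0^2-V_0=(1-z)V_0'$ and $1-w=\tau/(1+w)$, it becomes

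$$D=\tau\left[V_0'\left(2z-\frac{1}{1+w}\right)+2V_0^2-8zV_0\right]+T\left[2\left(w+\frac1w\right)-3-8z+\tau(2+4z-8z^2)\right].$$

Since $w+1/w\ge2$ and $T=\tau(1+T)$, the second term is at least

$$\tau\left[1-8z+T(3-4z-8z^2)\right]\ge\tau\left[1-8z+\tfrac32T\right].$$

In the first term we use $V_0'\le4$ and

$$\frac{1}{1+w}=\frac12+\frac{\tau}{2(1+w)^2}\le\frac12+\frac T8.$$

Altogether,

$$\begin{aligned}D&\ge\tau\left[T+V_0'\left(2z-\tfrac12\right)+2V_0^2-8zV_0+1-8z\right]\\&=\tau\left[T+\frac{1+(1-4z)^2(19-24z)}{8(1-2z)^2}\right]\ge0.\end{aligned} \tag{3.22}$$

Thus the Lipschitz function $\bar V$ is a supersolution of (3.18) for the inward integration from $\nu=\chi$, where $\bar V=1\ge V$. Zero is a subsolution, because $\Phi(0)\ge0$. The comparison principle for scalar differential equations gives $0\le V\le\bar V$ as long as $\alpha>0$. But then $\dot\alpha/\alpha=2wV/(\sinh\theta\cosh\theta)$ is bounded, so $\alpha$ never vanishes. Consequently, $\sigma>0$ on $(0,\chi]$.

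Integrating (3.17) over $k$, we obtain the following statement. *Under condition (3.15), two different admissible crusts with $p_1\le p_2$ obey*

$$M_1<M_2,\qquad R_1<R_2,\qquad \frac{M_1}{R_1}<\frac{M_2}{R_2}. \tag{3.23}$$

*Remark:* The constant $1/4$ in (3.15) cannot be increased. For $\tau_c\to0$, the solution of (3.16) belonging to the radius gives $\sigma=2\coth\theta-\frac32\coth(\theta_c-\chi)$. For any fixed $\epsilon\in(1/4,1)$, this is negative near $\nu=0$ if $\theta_c$ is small. Two sufficiently dense crusts of the type $p_-$ differ only in that region, and the one with the larger pressure then has the smaller radius.

### D. Optimal bounds

Combining (3.3) and (3.23), we arrive at our main result. *Under condition (3.15), every admissible crust satisfies*

$$M_-\le M\le M_+,\qquad R_-\le R\le R_+,\qquad \frac{M_-}{R_-}\le\frac MR\le\frac{M_+}{R_+}, \tag{3.24}$$

*where $M_\pm,R_\pm$ belong to the profiles $p_\pm$. Each of these intervals is the exact range of the corresponding observable.* Indeed, the profiles $p_-+k(p_+-p_-)$ run through all intermediate values.

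Both extremal crusts are shells of constant density $\rho$, which can be solved by a quadrature [16]. In such a shell, $m=m_c+\frac{4\pi}{3}\rho(r^3-r_c^3)$ and $(\rho+p)e^\nu=\rho+p_c$. By (2.3), the pressure vanishes at the first radius $r_1>r_c$ with

$$y(r_1)\left[\frac{1}{y_c}+4\pi(\rho+p_c)\int_{r_c}^{r_1}\frac{r\,dr}{y^3}\right]=1+\frac{p_c}{\rho}. \tag{3.25}$$

Continuing with the Schwarzschild metric up to $\nu=\chi$, we get

$$M=m(r_1),\qquad \sqrt{1-\frac{2M}{R}}=\frac{\rho\,e^\chi}{\rho+p_c}\,y(r_1). \tag{3.26}$$

The lower bounds result from $\rho=\rho_c$. The upper bounds result from $\rho=p_c/(e^\chi-1)$, for which $R=r_1$.

Further information on the crust is easily included. If the pressure and density are known at additional values of the chemical potential, $p_+$ becomes the polygon through these points and $p_-$ the maximum of the tangents. Eq. (3.23) again gives the optimal bounds, now realised by stacks of uniform shells.

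## IV. BPS Skyrme model

The BPS Skyrme lagrangian is $\mathcal L=-\kappa\,\mathcal B_\mu\mathcal B^\mu-u$, where $\mathcal B^\mu$ is the baryon current of the field $U=e^{i\xi\,\vec n\cdot\vec\tau}$. In the notation of [4], $\kappa=\pi^4\lambda^2$, and $u$ is the potential $\mathcal U$ times its coupling constant. We assume that $u(\xi)$ is continuous, piecewise smooth and non-decreasing on $[0,\pi]$, and that it vanishes only at $\xi=0$.

For the spherically symmetric stars of [3, 4], $\xi(r)$ decreases from $\pi$ to $0$, and

$$\rho=\kappa n^2+u,\qquad p=\kappa n^2-u, \tag{4.1}$$

where $n$ is the baryon density. The fraction of the baryon number $B$ inside the radius $r$ is

$$q=1-\frac{\xi-\sin\xi\cos\xi}{\pi}. \tag{4.2}$$

Thus $u$ is a fixed, non-increasing function of $q$, and the target space average is $\langle f\rangle=\int_0^1f\,dq$. Both $n=\sqrt{(p+u)/\kappa}$ and $\rho=p+2u$ decrease outward.

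The MFT chemical potential is $\bar\mu(p)=2\sqrt\kappa\,\langle\sqrt{p+u}\,\rangle$ [17]. The calibration of [4] requires $\bar\mu(0)=E_0=922.9$ MeV and $1/\bar\mu'(0)=n_0=0.16\ {\rm fm}^{-3}$. Since $\bar\mu$ is concave,

$$\bar\mu(p)\le E_0+\frac{p}{n_0}. \tag{4.3}$$

### A. Baryon chemical potential in full field theory

In equilibrium, the chemical potential is $\mu(r)=\mu_\infty/\zeta(r)$ [18]. The constant $\mu_\infty=dM/dB$ is the energy needed to add one baryon. In [4] it was fixed by the postulate $\mu(R)=E_0$. It can, however, be calculated.

Let $v=1/n$, $e=\rho/n=\kappa/v+uv$ and $W=4\pi r^3/3$. The enthalpy per baryon is $H=e+pv=2\sqrt{\kappa(p+u)}$, and

$$\partial_qm=Bye,\qquad \partial_qW=Byv.$$

Now let $\delta$ denote the variation at fixed $q$ along a differentiable family of stars without crust. Then $\delta u=0$ and $\delta e=-p\,\delta v$, so that

$$\partial_q\delta m+p\,\partial_q\delta W=yH\,\delta B+BH\,\delta y,\qquad \delta y=-\frac{\delta m}{ry}+\frac{m\,\delta r}{r^2y}.$$

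Eqs. (2.2) and (2.3) give

$$\partial_q\ln\frac\zeta y=\frac{BH}{ry},\qquad \partial_qp=-\frac{BH(m+4\pi r^3p)}{4\pi r^4y}.$$

These relations combine to

$$\partial_q\left[\frac\zeta y\,(\delta m+p\,\delta W)\right]=\zeta H\,\delta B.$$

The bracket vanishes at $q=0$ and equals $\delta M$ at $q=1$. Hence

$$\mu_\infty=\langle\zeta H\rangle=2\kappa\,\langle\zeta n\rangle. \tag{4.4}$$

To estimate this average, we fix $q$, write $u_q=u(q)$, and consider $\Psi_q(r)=\zeta(r)^2[p(r)+u_q]$. As $\rho+p=2(p+u)$, the last equation in (2.2) implies

$$\Psi_q'=(\zeta^2)'\,[u_q-u(r)]. \tag{4.5}$$

Therefore $\Psi_q$ takes its minimum at $r=r(q)$, where it equals $(\zeta H)^2/(4\kappa)$. Taking the square root and averaging over $q$, we find that *at every radius*

$$\mu(r)\le\bar\mu\big(p(r)\big). \tag{4.6}$$

### B. Value at the surface

At the surface, the difference in (4.6) can be bounded explicitly. We integrate (4.5) by parts from $r(q)$ to $R$, and regard $\zeta$ as a function of $u$ wherever $u$ varies. This gives

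$$\frac{(\zeta H)^2}{4\kappa}=\int_0^{u_q}\zeta^2\,du. \tag{4.7}$$

Because $\rho$ decreases outward, so does $m/r^3$, and (2.3) implies $y\zeta'/r\ge M/R^3$. In terms of the enclosed proper volume $\mathcal V$, it follows that $d\zeta/d\mathcal V\ge M/(4\pi R^4)$. Moreover, $\mathcal V(q)$ is convex, because $d\mathcal V/dq=B/n$. Hence

$$\mathcal V(1)-\mathcal V(q)\ge(1-q)\mathcal V(1)\ge(1-q)\frac{4\pi R^3}{3},$$

and

$$\frac{\zeta}{\zeta(R)}\le1-\gamma(1-q),\qquad \gamma=\frac{M/R}{3\sqrt{1-2M/R}}. \tag{4.8}$$

The square of the right-hand side is at most $1-\gamma(2-\gamma)(1-q)$. We insert this into (4.7) and use $\sqrt{u-X}\le\sqrt u-X/(2\sqrt u)$. The result is

$$E_0-\mu(R)\ge E_0\,\gamma\left(1-\frac\gamma2\right)J,\qquad J=\frac{1}{\langle\sqrt u\rangle}\left\langle\frac{1}{\sqrt u}\int_0^u(1-q)\,du\right\rangle>0. \tag{4.9}$$

The surface chemical potential therefore always lies below $E_0$. For the three potentials of [4], the integrals are elementary:

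| Potential | $J$ | Lower bound on $E_0-\mu(R)$ for $M/R=0.16$ |
|---|---|---|
| $\mathcal U_\pi=1-\cos\xi$ | $\frac{256}{315\pi}\simeq0.259$ | 14 MeV |
| $\mathcal U_\pi^2$ | $\frac{512}{45\pi^2}-\frac34\simeq0.403$ | 23 MeV |
| $\mathcal U_{\rm flat}=\sin^4\big(\min(\xi,\frac\pi2)\big)$ | $\frac1{28}+\frac{80}{63\pi^2}\simeq0.164$ | 9 MeV |

For comparison, the chemical potential changes by only about 25 MeV across an entire crust [5].

## V. Neutron Stars with Crust

### A. Full field theory

The interface was defined in [4] by $\mu(r_c)=955$ MeV. Correcting the normalisation does not repair this prescription. Catalysed matter with $n\le n_0$ obeys $d\mu/dp=1/n\ge1/n_0$. Together with (4.3) and (4.6), this gives, at equal pressure,

$$\mu_{\rm crust}-\mu_{\rm core}\ge\mu_0-E_0=7.5\ {\rm MeV}. \tag{5.1}$$

The same inequality holds in MFT. Pressure and chemical potential thus cannot both be continuous. For instance, the core reaches 955 MeV only at $p\ge5.1\ {\rm MeV\,fm^{-3}}$, whereas the crusts considered in [5] begin at $0.3$ to $0.5\ {\rm MeV\,fm^{-3}}$.

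Since the Einstein equations require a continuous pressure, we cut the BPS solution where it reaches the base pressure $p_c$ of the crust. This fixes $r_c$ and $m_c$, while $\chi$ is a property of the crust alone. Section III then applies without any reference to the chemical potential of the core.

The part of the BPS solution which we remove is itself a layer of decreasing density, with the same $r_c,m_c,p_c$. Let $M_{\rm BPS}$ and $R_{\rm BPS}$ belong to the star without crust, and let $\chi_{\rm BPS}=\ln[\zeta(R_{\rm BPS})/\zeta(r_c)]$ for that star. Applying (3.12) and (3.13) to both layers, we get

$$\left|\ln\frac{M}{M_{\rm BPS}}\right|\le\Delta_M,\qquad \left|\frac12\ln\frac{1-2M/R}{1-2M_{\rm BPS}/R_{\rm BPS}}-(\chi-\chi_{\rm BPS})\right|\le\Delta_\theta. \tag{5.2}$$

Here the hypotheses of section III.B and the constants $\Delta_M,\Delta_\theta$ refer to the larger of $\chi$ and $\chi_{\rm BPS}$. Up to these errors, the effect of the crust on mass and radius is given by the single number $\chi-\chi_{\rm BPS}$.

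### B. Mean field theory

Eqs. (3.24) and (5.2) hold without change in MFT. The mass of the outer layer, which was the obstacle in [4], is restricted only by $\tau_c\le1/2$. This is equivalent to

$$8\pi r_c^4p_cy_c^2\le(m_c+4\pi r_c^3p_c)^2,$$

which holds whenever the ZFH estimate of the layer mass is at most half the core mass.

The other two conditions in (3.15) are also mild. The first one means $2\hat M/r_c\le1-e^{-2}\simeq0.86$. Since $e^{-\theta_c}\le y_c$, the last one follows from $1-2m_c/r_c\le e^{-8\chi}$. For $\mu_c=955$ MeV it suffices that $m_c/r_c\ge0.095$. For a layer extending to saturation density, with $\mu_c=968.8$ MeV [5], it suffices that $m_c/r_c\ge0.139$.

In addition, (4.3) gives a bound which is independent of the potential,

$$0\le\chi_{\rm BPS}=\ln\frac{\bar\mu(p_c)}{E_0}\le\frac{p_c}{n_0E_0}. \tag{5.3}$$

For the first crust in the table below, this means $\chi_{\rm BPS}\le0.0023$, compared with $\chi=0.0243$. The choice of potential therefore changes $\chi-\chi_{\rm BPS}$ by less than a tenth of $\chi$.

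### C. An example

We take an illustrative core with $r_c=12$ km and $m_c=2$ km $\simeq1.35M_\odot$. We use two sets of interface data from Table 1 of [5], with $\rho_c=\mu_cn_c-p_c$. The first describes a true crust, and the second a layer extending to saturation density. The entries were evaluated by hand from (3.2), (3.25) and (3.26), with Simpson's rule for the integral and $1\ {\rm MeV\,fm^{-3}}=1.324\cdot10^{-6}\ {\rm km}^{-2}$.

| | Crust | Layer down to $n_0$ |
|---|---|---|
| $n_c$ (fm$^{-3}$) | 0.077 | 0.16 |
| $p_c$ (MeV fm$^{-3}$) | 0.335 | 2.243 |
| $\mu_c$ (MeV) | 953.3 | 968.8 |
| $\theta_c,\ \tau_c,\ \epsilon$ | 0.207, 0.037, 0.117 | 0.233, 0.195, 0.174 |
| $[M_-,M_+]$ (km) | [2.0394, 2.0472] | [2.260, 2.324] |
| $M$ from (3.2) (km) | 2.0385 | 2.258 |
| $[R_-,R_+]$ (km) | [13.289, 13.301] | [14.014, 14.100] |
| $R$ from (3.2) (km) | 13.287 | 13.947 |

In both cases, the ZFH values lie outside the range which an admissible crust can produce. For the true crust, the midpoint of our interval gives the radius to within about 6 m for every EoS, whereas the ZFH error can reach 14 m. For the heavy layer, the midpoint is correct to within 43 m, whereas the ZFH radius is too small by 67 to 152 m.

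## VI. Conclusions and Discussion

We have replaced the effective crust of BPS Skyrme NS by exact statements. Under condition (3.15), two uniform shells give the full range of masses, radii and compactnesses compatible with the interface data. This holds in full field theory and in MFT, and for any other perfect-fluid core, such as the generalized Skyrme cores of [6]. For thicker crusts, the bounds (3.12)–(3.14) remain valid under their weaker hypotheses, but we do not claim that they are optimal. The core data must still be taken from a solution of the core equations.

We have also found that the chemical potential of a full field theory BPS star is an average over the whole star. Its surface value falls below the energy of infinite nuclear matter by an amount comparable to the entire chemical potential range of the crust.

The resulting stars are in mechanical equilibrium, but by (5.1) a subsaturation crust is not in chemical equilibrium with the core. Removing this gap requires a core which is no longer calibrated to symmetric nuclear matter, for example one including the isospin energy. Further, the interface is free of a density inversion only if the base of the crust is no denser than the edge of the core. This must be checked star by star in full field theory, and it can be imposed by choosing $\rho_c$ equal to the core density at $r_c$. We have not treated rotation or tidal deformations, and it remains open whether the same two shells also extremise the moment of inertia and the Love numbers.
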